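# Global solutions of the axisymmetric Euler–Boussinesq system in critical Besov spaces, down to critical dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness for the three-dimensional axisymmetric Euler–Boussinesq system without swirl, with thermal dissipation $(-\Delta)^{\alpha/2}$, for every $1\le\alpha\le2$. The data are arbitrarily large and lie in $B^{1+3/p}_{p,1}\times B^{1+3/p-\alpha}_{p,1}$, $1<p<\infty$. For $p<3$ no other hypothesis is needed. The earlier results require $\alpha=2$, finite energy, and moment and integrability conditions on the density.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$. We study on $\mathbb R^3$ the system
$$
\partial_tv+v\cdot\nabla v+\nabla\pi=\rho e_z,\qquad \partial_t\rho+v\cdot\nabla\rho+\Lambda^\alpha\rho=0,\qquad \operatorname{div}v=0,\tag{1.1}
$$
where the pressure is defined through the Leray projector $\mathbb P$. A pair $(v,\rho)$ is *axisymmetric without swirl* if $v=v^r(r,z)e_r+v^z(r,z)e_z$ and $\rho=\rho(r,z)$. In that case $\omega=\operatorname{curl}v=\omega^\theta e_\theta$. With $D_t=\partial_t+v\cdot\nabla$ and $\zeta=\omega^\theta/r$, we have
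$$
D_t\omega=\frac{v^r}{r}\,\omega+\operatorname{curl}(\rho e_z),\qquad D_t\zeta=-\frac{\partial_r\rho}{r}.\tag{1.2}
$$

### Previous results

For the Euler equations ($\rho=0$), Abidi, Hmidi and Keraani [1] proved global existence and uniqueness when $v_0\in B^{1+3/p}_{p,1}$ and $\zeta_0\in L^{3,1}$. This Lorentz condition goes back to Danchin [6]. Bang and Cheskidov [3] showed that, in the class of bounded vorticities, it cannot be relaxed to $L^{3,q}$ with $q>1$.

For (1.1), the best large-data results that I know of concern $\alpha=2$.

* Hmidi and Rousset [8] treat $(v_0,\rho_0)\in H^\sigma\times H^{\sigma-2}$, $\sigma>5/2$, assuming also that $\rho_0\in L^m$ for some $m>6$ and that $r^2\rho_0\in L^2$. They remark that the moment condition is probably technical.
* Sulaiman [13] reaches $B^{5/2}_{2,1}\times B^{1/2}_{2,1}$ under the same two extra assumptions. She notes that the method fails in $B^{1+3/p}_{p,1}$ for $p>2$.

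Other axisymmetric results with reduced diffusion, such as [11], use viscosity in the velocity equation. In the plane, the range $1<\alpha<2$ is due to Hmidi and Zerguine [9], and the critical case $\alpha=1$ to Hmidi, Keraani and Rousset [7]. See [10] for a recent account of the planar theory.

### The result

**Theorem.** *Let $1\le\alpha\le2$, $1<p<\infty$ and $s=1+3/p$. Let $(v_0,\rho_0)\in B^s_{p,1}\times B^{s-\alpha}_{p,1}$ be axisymmetric without swirl, with $\operatorname{div}v_0=0$. If $p\ge3$, assume also that*
$$
\zeta_0\in L^{3,1},\qquad (1-\Delta)^{1-\alpha/2}\rho_0\in L^{3,1}.\tag{H}
$$
*Then (1.1) has a unique global solution with*
$$
v\in C([0,\infty);B^s_{p,1}),\qquad \rho\in C([0,\infty);B^{s-\alpha}_{p,1})\cap L^1_{\rm loc}([0,\infty);B^s_{p,1}).
$$

For $p<3$, condition (H) holds automatically, because $B^{3/p-1}_{p,1}\hookrightarrow L^{3,1}$ and $|\zeta_0|\le|\nabla\omega_0|$. We may therefore use (H) throughout.

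The theorem is new in three respects.

1. **The dissipation is lowered from $\alpha=2$ to the critical value $\alpha=1$.** To my knowledge, global existence was not known for any $\alpha<2$, even for smooth compactly supported data. The range of $\alpha$ now matches the planar theory.
2. **Both extra assumptions of [8, 13] are removed.** For $\alpha=p=2$, all swirl-free axisymmetric data in $B^{5/2}_{2,1}\times B^{1/2}_{2,1}$ give global solutions.
3. **All $1<p<\infty$ are allowed**, so the energy may be infinite. The assumption on the velocity is exactly that of [1]. For $\alpha=2$, the condition on the density in (H) is just $\rho_0\in L^{3,1}$.

Nothing is claimed for $\alpha<1$ or for $p\in\{1,\infty\}$.

### Method

As in [7, 8], we subtract from $\zeta$ a correction that turns the forcing in (1.2) into a commutator, and we close with a logarithmic Gronwall inequality. For $\alpha<2$ the correction $r^{-1}\partial_r\Lambda^{-\alpha}\rho$ has positive order at the axis, so the maximum principle no longer controls it.

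Two devices handle this. The first is a damping estimate for the dyadic pieces of $\rho$ with the weight $\min(2^j,1/r)$. The second is to begin with a bound for $\zeta$ in $L^{9/5}+L^{3,1}$. The large part is measured with an exponent below $2$, where Hardy's inequality about the axis holds, and the $L^{3,1}$ part is kept small. We then improve this bound in several steps, each with only a polynomial loss.

## 2. Notation and linear estimates

Unless stated otherwise, $C$ and $\lesssim$ involve constants depending only on $\alpha$ and $p$. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,1}$ for the norms of $L^q$ and $L^{q,1}$, and
$$
\langle y\rangle=1+|y|,\qquad \delta_yf(x)=f(x-y)-f(x),\qquad \Phi_j(y)=2^{3j}\langle2^jy\rangle^{-10}.
$$
The Littlewood–Paley blocks $\Delta_j$, $j\ge-1$, have radial symbols. For $j\ge0$ we have $\Delta_j=\varphi(2^{-j}D)$, with $\varphi$ supported in $\{3/4\le|\xi|\le8/3\}$. An unlabelled sum $\sum_j$ runs over $j\ge0$.

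For $0<\eta\le1$, let $X_\eta$ be $L^{9/5}+L^{3,1}$ with the norm
$$
\|f\|_{X_\eta}=\inf\big\{\eta\|f^\flat\|_{9/5}+\|f^\sharp\|_{3,1}:\ f=f^\flat+f^\sharp\big\}.
$$
The letter $X$ stands for one of the spaces $L^q$, $L^{3,1}$, $X_\eta$, $L^3+L^q$. Their norms are monotone in $|f|$ and invariant under measure-preserving bijections. Constants never depend on $\eta$.

For a Lipschitz divergence-free $v$, the solution operator of $D_t+\Lambda^\alpha$ is a contraction on every $L^q$ [5]. By interpolation,
$$
\|\rho(t)\|_X\lesssim\|\rho(0)\|_X.\tag{2.1}
$$

Put $If=|x|^{-2}*|f|$. Then
$$
\|If\|_\infty\lesssim\|f\|_{3,1},\qquad \|If\|_{9/2}+\|r^{-1}If\|_{9/5}\lesssim\|f\|_{9/5}.\tag{2.2}
$$
The first two bounds are Lorentz duality and the Hardy–Littlewood–Sobolev inequality. The last follows from $\|\nabla If\|_{9/5}\lesssim\|f\|_{9/5}$ and Hardy's inequality in each horizontal plane, which holds because $9/5<2$.

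### Commutators

We use commutators in increment form, in the spirit of [4]. Let $k$ be a Schwartz function and $k_j=2^{3j}k(2^j\cdot)$. Since $\operatorname{div}v=0$, we have $\int\nabla k_j(y)\cdot\delta_yv\,dy=0$, and so
$$
[k_j*,v\cdot\nabla]\rho=\int\nabla k_j(y)\cdot\delta_yv\ \delta_y\rho\,dy.\tag{2.3}
$$
For a function $F\ge0$, define
$$
N_j[F](x)=\int\!\!\int_0^1\Phi_j(y)F(x-\vartheta y)\,|\delta_y\rho(x)|\,d\vartheta\,dy,\qquad n_j=N_j[1],
$$
$$
Q_j=\int\Phi_j(y)\frac{|\delta_yv|}{|y|}\,|\delta_y\rho|\,dy.
$$
Then
$$
|[k_j*,v\cdot\nabla]\rho|\lesssim Q_j\le N_j[|\nabla v|],\qquad\text{and}\qquad |k_j*\rho|\lesssim n_j\ \text{ if }\int k=0.\tag{2.4}
$$

### Weighted damping

**Lemma 1.** *There are $\varepsilon\in(0,1/4]$ and finitely many $\chi^\nu\in C_c^\infty$ with $\sum_\nu\chi^\nu=1$ on $\operatorname{supp}\varphi$ such that the following holds. Set*
$$
\Delta_j^\nu=\chi^\nu(2^{-j}D)\Delta_j,\qquad m_j=(r+\varepsilon^{-1}2^{-j})^{-1},\qquad \lambda_j=2^{\alpha j}/4.
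$$
*Let $v$ be Lipschitz and divergence-free, and let $D_t\rho+\Lambda^\alpha\rho=0$. Let $j\ge0$, $\Delta_j\rho\in L^\infty_tX$ and $w\in\{1,m_j\}$. Then*
$$
\|w\Delta^\nu_j\rho(t)\|_X\le e^{-\lambda_jt}\|w\Delta^\nu_j\rho(0)\|_X+\int_0^te^{-\lambda_j(t-\tau)}\|f(\tau)\|_X\,d\tau,
$$
*where $f=(v\cdot\nabla w)\Delta_j^\nu\rho-w[\Delta_j^\nu,v\cdot\nabla]\rho$.*

*Proof.* Take $\chi^\nu$ supported in a ball $B(\xi_\nu,\varepsilon)$ with $\xi_\nu\in\operatorname{supp}\varphi$. Fix $\beta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and define $k^\nu$ by
$$
\widehat{k^\nu}(\xi)=(|\xi|^\alpha-|\xi_\nu|^\alpha)\,\beta\big((\xi-\xi_\nu)/\varepsilon\big).
$$
As a function of $(\xi-\xi_\nu)/\varepsilon$, this symbol is supported in $B(0,2)$ and is $O(\varepsilon)$ in every $C^N$. Hence $\int|k^\nu(y)|(1+\varepsilon|y|)\,dy\le C\varepsilon$. We fix $\varepsilon$ so that this is at most $1/4$.

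The function $h=w\Delta_j^\nu\rho$ solves
$$
D_th+2^{\alpha j}|\xi_\nu|^\alpha h=-2^{\alpha j}\,w\,(k^\nu_j*\Delta_j^\nu\rho)+f.
$$
Since $w(x)\le(1+\varepsilon2^j|y|)\,w(x-y)$, the first term on the right has norm at most $\frac14 2^{\alpha j}\|h\|_X$. Moreover $|\xi_\nu|^\alpha\ge9/16>1/2$. Integrate along the measure-preserving flow of $v$ and apply Gronwall's lemma. ∎

The weights satisfy
$$
m_j\le\min(2^j,r^{-1}),\qquad m_j(x)\le\langle2^jy\rangle m_j(x-y),\qquad m_k\le m_j\le2^{j-k}m_k\quad(k\le j).\tag{2.5}
$$
For $j\ge0$ put
$$
a_j^X=\sum_\nu\|\Delta_j^\nu\rho\|_X,\qquad G_j^X=\sum_\nu\|m_j\Delta_j^\nu\rho\|_X,\qquad d_j^X=\int\Phi_j(y)\|m_j\delta_y\rho\|_X\,dy,
$$
and let $a_{-1}^X=G_{-1}^X=\|\rho\|_X$. Note that $\|m_jn_j\|_X\le d_j^X$.

Since $|v\cdot\nabla m_j|\le m_j|v^r|/r$, Lemma 1 and (2.4) give
$$
a_j^X(t)\le e^{-\lambda_jt}a_j^X(0)+C\int_0^te^{-\lambda_j(t-\tau)}\|Q_j\|_X\,d\tau,\tag{2.6}
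$$
$$
G_j^X(t)\le e^{-\lambda_jt}G_j^X(0)+C\int_0^te^{-\lambda_j(t-\tau)}\Big\|m_jN_j[|\nabla v|]+m_j\frac{|v^r|}{r}n_j\Big\|_X\,d\tau.\tag{2.7}
$$
Conversely, Bernstein's inequality gives
$$
\|n_j\|_X\lesssim\sum_{k\ge-1}\min(1,2^{k-j})\,a_k^X.\tag{2.8}
$$
The next lemma is the weighted version of (2.8).

**Lemma 2.** *For $X\in\{L^4,L^{3,1},X_\eta\}$,*
$$
d_j^X\lesssim\sum_{k\ge-1}\min(1,2^{(k-j)/4})\,G_k^X,\qquad\text{and hence}\qquad\sum_jd_j^X\lesssim\sum_{k\ge-1}(k+2)\,G_k^X.
$$

*Proof.* For $k\ge j$, (2.5) gives $\|m_j\delta_y\Delta_k\rho\|_X\le2\langle2^jy\rangle G_k^X$.

Let $k<j$. Then
$$
\|m_j\delta_y\Delta_k\rho\|_X\le|y|\langle2^jy\rangle\|m_j\nabla\Delta_k\rho\|_X.
$$
Put $b_k=(rm_k)^{-1}=1+(\varepsilon2^kr)^{-1}$. By (2.5),
$$
m_j\le(2^{j-k}m_k)^{3/4}r^{-1/4}=2^{3(j-k)/4}\,b_k^{1/4}m_k,\qquad m_k|\nabla\Delta_k\rho|\lesssim2^k\,\Phi_k*(m_k|\Delta_k\rho|).
$$
Since $1/r$ is locally integrable, $\Phi_k*b_k\le C$. So for $1\le q\le4$, Jensen's inequality gives
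$$
\int b_k^{q/4}|\Phi_k*h|^q\lesssim\int b_k\,(\Phi_k*|h|^q)\lesssim\int|h|^q.
$$
By interpolation, $h\mapsto b_k^{1/4}\,\Phi_k*h$ is bounded on $X$, uniformly in $k$. Therefore
$$
\|m_j\delta_y\Delta_k\rho\|_X\lesssim\langle2^jy\rangle^2\,2^{(k-j)/4}G_k^X.
$$
Sum over $k$ and integrate against $\Phi_j$. ∎

## 3. Local theory

Write $B^\sigma=B^\sigma_{p,1}$. Note that $B^s\hookrightarrow C_b^1$ and $-1<s-\alpha<s$.

**Proposition 3.** *For $(v_0,\rho_0)\in B^s\times B^{s-\alpha}$ with $\operatorname{div}v_0=0$, there is a unique maximal solution on an interval $[0,T^*)$, in the class of the Theorem. If $T^*<\infty$, then*
$$
\int_0^{T^*}(\|\nabla v\|_\infty+\|\nabla\rho\|_\infty)\,dt=\infty.
$$
*Axisymmetry without swirl is preserved.*

*Proof.* For divergence-free $u$, we have the commutator estimates [2, Lemma 2.100]
$$
\sum_{j\ge-1}2^{j\sigma}\|[\Delta_j,u\cdot\nabla]f\|_p\lesssim\|u\|_{B^s}\|f\|_{B^\sigma}\qquad(-1<\sigma<s),\tag{3.1}
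$$
$$
\sum_{j\ge-1}2^{js}\|[\Delta_j,u\cdot\nabla]f\|_p\lesssim\|\nabla u\|_\infty\|f\|_{B^s}+\|\nabla f\|_\infty\|u\|_{B^s}.\tag{3.2}
$$
They also hold for the blocks $\Delta_j^\nu$. Indeed, with $\Theta=\chi^\nu(2^{-j}D)$,
$$
[\Delta_j^\nu,u\cdot\nabla]f=\Theta[\Delta_j,u\cdot\nabla]f+[\Theta,u\cdot\nabla]\Delta_jf,
$$
and by (2.3) the last term has $L^p$ norm $\lesssim\|\nabla u\|_\infty\|\Delta_jf\|_p$.

If $f$ is also divergence-free, the pressure term
$$
\Pi(u,f)=(\mathrm{Id}-\mathbb P)(u\cdot\nabla f)=\nabla\Delta^{-1}\operatorname{tr}(\nabla u\nabla f)
$$
is symmetric in $u$ and $f$. Thus $\|\Pi(u,f)\|_p\lesssim\|\nabla u\|_\infty\|f\|_p$. Together with the tame product law in $B^{s-1}$, this bounds $\|\Pi(u,f)\|_{B^s}$ by the right side of (3.2).

Let $u$ be divergence-free with $\|u\|_{L^\infty_TB^s}\le A$, where $T\le\min(1,1/A)$. Solve, with the given data, the linear equations
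$$
\partial_t\rho+u\cdot\nabla\rho+\Lambda^\alpha\rho=0,\qquad \partial_tv+\mathbb P(u\cdot\nabla v)=\mathbb P(\rho e_z).
$$
For $\rho$, use Lemma 1 with $w=1$ and $X=L^p$, the $L^p$ contraction for $j=-1$, and (3.1). For $v$, use (3.2) and the pressure bound. Gronwall's lemma gives
$$
\sum_{j\ge-1}\sup_{t\le T}\big(2^{js}\|\Delta_jv\|_p+2^{j(s-\alpha)}\|\Delta_j\rho\|_p\big)+\|\rho\|_{L^1_TB^s}\le C\big(\|v_0\|_{B^s}+\|\rho_0\|_{B^{s-\alpha}}\big).\tag{3.3}
$$
As usual, the linear solutions are constructed by first smoothing $u$ and the data. Take $A$ equal to the right side of (3.3).

For two drifts $u_1,u_2$, the $L^p$ estimates for the differences are
$$
\|\rho_1-\rho_2\|_{L^\infty_TL^p}\le\|\nabla\rho_1\|_{L^1_TL^\infty}\|u_1-u_2\|_{L^\infty_TL^p},\qquad \|v_1-v_2\|_{L^\infty_TL^p}\le CAT\|u_1-u_2\|_{L^\infty_TL^p}.
$$
For $AT$ small, $u\mapsto v$ is therefore a contraction of the ball of radius $A$ in $L^\infty_TB^s$ for the $L^\infty_TL^p$ metric. This ball is complete by Fatou's lemma. We obtain existence for a time depending only on $A$, and uniqueness. Continuity in time follows from (3.3), since each block is continuous.

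For almost every $t_0$ we have $\rho(t_0)\in B^s$. Applying (3.2) to both equations gives
$$
\|(v,\rho)(t)\|_{B^s}\le\|(v,\rho)(t_0)\|_{B^s}\exp\Big(C\int_{t_0}^t(1+\|\nabla v\|_\infty+\|\nabla\rho\|_\infty)\,d\tau\Big),
$$
which proves the continuation criterion. Finally, uniqueness preserves invariance under rotations about the axis and under reflections in planes containing it. ∎

## 4. Axisymmetric estimates

From now on, $(v,\rho)$ is the maximal solution for data as in the Theorem. Every rotation-equivariant vector field $F$ satisfies $e_\theta\cdot(e_\theta\cdot\nabla)F=F^r/r$. Hence
$$
|F^r|/r\le|\nabla F|,\qquad |F^r|/r\lesssim m_j\big(|F|+2^{-j}|\nabla F|\big).\tag{4.1}
$$

### The Biot–Savart law

Let $\mathcal R=\nabla^2(-\Delta)^{-1}$. The first bound below uses an idea from [8]. The second is due to Shirota and Yanagisawa [12].

**Lemma 4.** *Almost everywhere, $|\nabla v|\lesssim r|\mathcal R\zeta|+I\zeta$ and $|v^r|/r\lesssim I\zeta$, provided $\zeta\in L^{3,1}$.*

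*Proof.* We may replace $\zeta$ by $\zeta\mathbf 1_{|x|<n}$ and pass to the limit. The truncated vorticities are divergence-free, their velocity gradients converge in $L^p$, and $\mathcal R(\zeta\mathbf 1_{|x|<n})$ converges in $L^3$.

Since $\omega=\zeta\,(-x_2,x_1,0)$, the entries of $\nabla v$ are linear combinations of $\mathcal R_{kl}(x_i\zeta)$ with $i\in\{1,2\}$. The commutator $[\mathcal R_{kl},x_i]$ has kernel $O(|x-y|^{-2})$. This proves the first bound.

For the second, take $x=(r,0,z)$. Put $d=|x-y|$ and $\bar d=|x-(-y_1,y_2,y_3)|$. The Biot–Savart law gives
$$
v^r(x)=\frac1{4\pi}\int_{y_1>0}y_1\,\zeta(y)\,(z-y_3)\,(d^{-3}-\bar d^{-3})\,dy.
$$
Since $\bar d^2-d^2=4ry_1$, we have $0\le d^{-3}-\bar d^{-3}\le6ry_1d^{-3}\bar d^{-2}$. It remains to use $y_1\le\bar d$ and $|z-y_3|\le d$. ∎

### The corrected vorticity

Let $\mathcal D=r^{-1}\partial_r$. For $j\ge0$ define
$$
K_j=\Lambda^{-\alpha}\Delta_j,\qquad g_j=\mathcal DK_j\rho,\qquad \mathcal C_j=[\mathcal DK_j,v\cdot\nabla]\rho,\qquad \Gamma=\zeta-\sum_jg_j.
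$$
The series converges uniformly away from the axis, because $\rho\in C_tB^{1-\alpha}_{\infty,1}$. We have $D_tg_j=-\mathcal D\Delta_j\rho-\mathcal C_j$. Thus (1.2) gives, along trajectories off the axis,
$$
D_t\Gamma=-\mathcal D\Delta_{-1}\rho+\sum_j\mathcal C_j.\tag{4.2}
$$
The last series is shown to converge in Lemma 6. We abbreviate
$$
M_j[F]=m_j\big(N_j[F]+Fn_j\big).
$$
This expression is additive and monotone in $F$, and $\|M_j[1]\|_X\le2d_j^X$.

**Lemma 5.** *We have $|\mathcal C_j|\lesssim M_j[|\nabla v|]$. Moreover,*
$$
\|g_j\|_X\lesssim G_j^X,\qquad\|rg_j\|_X\lesssim a_j^X,\qquad\|(1+r)\mathcal D\Delta_{-1}\rho\|_X\lesssim\|\rho\|_X.
$$

*Proof.* The operators $\nabla K_j$ and $2^{-j}\nabla^2K_j$ have kernels $2^{(1-\alpha)j}k_j$, with $k$ Schwartz and of mean zero. The prefactor is at most $1$ because $\alpha\ge1$.

Let $U=\nabla K_j\rho$, so that $g_j=U^r/r$. Then $|U|+2^{-j}|\nabla U|$ is bounded both by $Cn_j$ and by $C\,\Phi_j*|\Delta_j\rho|$. With (4.1) and (2.5), this gives $|g_j|\lesssim m_jn_j$ and the two norm bounds on $g_j$. The bound on $\mathcal D\Delta_{-1}\rho$ follows from (4.1) applied to $\nabla\Delta_{-1}\rho$.

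The field $F=[\nabla K_j,v\cdot\nabla]\rho$ is equivariant. Since $v\cdot\nabla e_r=0$,
$$
\mathcal C_j=\frac{F^r}{r}+\frac{v^r}{r}\,g_j,\qquad \partial_iF=[\partial_i\nabla K_j,v\cdot\nabla]\rho-\partial_iv\cdot\nabla U.
$$
By (2.4), $|F|+2^{-j}|\nabla F|\lesssim N_j[|\nabla v|]+|\nabla v|\,n_j$. Now apply (4.1) to $F$ and to $v$. ∎

The next lemma is only qualitative. It ensures that the quantities estimated later are finite.

**Lemma 6.** *We have $\zeta\in C((0,T^*);L^{3,1})$. For $X=L^{3,1}$ and for $X=L^q$, $3\le q\le\infty$, the quantity $\sup_j2^{3j/2}a_j^X(t)$ is locally bounded on $(0,T^*)$.*

*Proof.* Fix $0<2t_1<T'<T^*$. In this proof, constants may depend on $t_1$, $T'$ and the solution. On $[0,T']$ the gradient $\nabla v$ is bounded, so $Q_j\lesssim n_j$.

Let $X=L^{3,1}$. By (H) and (2.1), $\|n_j\|_X\lesssim1$ and $a_j^X(0)\lesssim2^{(\alpha-2)j}$. Then (2.6) gives
$$
\|a_j^X\|_{L^1(0,T')}+\sup_{[t_1,T']}a_j^X\lesssim2^{-j}.
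$$
By (2.8), the same two norms of $\|n_j\|_X$ are $\lesssim2^{-j/2}$. Using (2.6) again, starting from time $0$ and from time $t_1$ respectively, we get
$$
\|a_j^X\|_{L^1(0,T')}+\sup_{[2t_1,T']}a_j^X\lesssim2^{-3j/2}.\tag{4.3}
$$
The argument for the supremum also works for $X=L^\infty$, starting from an arbitrarily small time at which $\rho\in B^s\subset L^\infty$. Interpolation covers $L^q$.

Return to $X=L^{3,1}$. Since $G_k^X\lesssim2^ka_k^X$, Lemmas 2 and 5 and (4.3) give $\sum_j\|\mathcal C_j\|_X\in L^1(0,T')$. By (4.1),
$$
\Big|\sum_jg_j(0)\Big|\le|\nabla^2\Lambda^{-\alpha}(\mathrm{Id}-\Delta_{-1})\rho_0|.
$$
So (H) and the Mikhlin theorem give $\Gamma(0)\in X$. By (4.2), $\Gamma\in C([0,T'];X)$.

Each $g_j$ is continuous with values in $X$, because $\partial_t\Delta_j\rho=-\Delta_j\operatorname{div}(v\rho)-\Lambda^\alpha\Delta_j\rho$ is bounded in $X$. By (4.3), $\sum_jg_j$ converges in $X$ uniformly on $[2t_1,T']$. ∎

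## 5. Proof of the Theorem

Suppose that $T^*<\infty$. Move the origin of time to a point of $(0,T^*)$, and call the new maximal interval $[0,T)$. The conclusions of Lemma 6 now hold on $[0,T)$, including $t=0$. By Proposition 3, it suffices to bound $\|\nabla v\|_\infty+\|\nabla\rho\|_\infty$ on $[0,T)$.

Below, $C_0$ denotes constants that depend on $T$ and on the new initial data, but not on $t<T$.

### An absorption lemma

For $X\in\{L^{3,1},X_\eta\}$ put
$$
J_X=\|\zeta(0)\|_X+T\|\rho(0)\|_X+\sum_jG_j^X(0)<\infty.
$$
For $f\in L^{3,1}$ we have $\|f\|_{X_\eta}\le\|f\|_{3,1}$. Also $\|f\|_{X_\eta}$ decreases to $0$ as $\eta\downarrow0$, because $L^{9/5}\cap L^{3,1}$ is dense in $L^{3,1}$. By dominated convergence,
$$
J_{X_\eta}\downarrow0\qquad\text{as }\eta\downarrow0.\tag{5.1}
$$

**Lemma 7.** *There is $b>0$, independent of the solution and of $\eta$, with the following property. Let $X\in\{L^{3,1},X_\eta\}$ and $t<T$. Suppose that for each $\tau<t$ there is $F_\tau\ge0$ with*
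$$
|\nabla v(\tau)|\le F_\tau+b,\qquad\sum_j\|M_j[F_\tau]\|_X\le h(\tau),
$$
*where $h\in L^1(0,t)$. Then*
$$
\|\zeta(t)\|_X+\int_0^t\sum_j\|\mathcal C_j\|_X\,d\tau\le C\Big(J_X+\int_0^th\,d\tau\Big).
$$

*Proof.* Let $S=\int_0^t\sum_j\|M_j[|\nabla v|]\|_X\,d\tau$. It is finite by Lemmas 2 and 6. By (2.7) and $|v^r|/r\le|\nabla v|$,
$$
\sum_jG_j^X(t)+\sum_j\lambda_j\int_0^tG_j^X\,d\tau\le C(J_X+S).\tag{5.2}
$$
Since $k+2\lesssim\lambda_k$, Lemma 2, (2.1) and (5.2) give
$$
S\le\int_0^th\,d\tau+2b\int_0^t\sum_jd_j^X\,d\tau\le\int_0^th\,d\tau+Cb\,(J_X+S).
$$
Choose $b$ with $Cb\le1/2$. Then $S\le J_X+2\int_0^th$. By (4.2), Lemma 5 and (5.2), the left side of the claim is at most $C(J_X+S)$. ∎

### The controlling quantity

For $0\le\gamma<1$, let $[f]_\gamma=\sup_{y\ne0}|y|^{-\gamma}\|\delta_yf\|_\infty$. Define
$$
H(t)=e+\sup_{\tau\le t}[\rho(\tau)]_{1/3},\qquad\mathcal L(t)=\log H(t),\qquad E(t)=\exp\int_0^t\mathcal L\,d\tau.
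$$
These are finite for $t<T$. **The letter $P=P(t)$ denotes any bound of the form $C_0E(t)^{C_0}$.** Such bounds are stable under sums, products and time integration. Steps 1–5 prove that $H\le P$.

By (2.1) and interpolation between $L^3$ and $L^\infty$,
$$
\|\delta_y\rho\|_\infty+\|\delta_y\rho\|_{9/2}\le C_0\min(1,H|y|^{1/3})^{1/3}.
$$
Therefore
$$
\sum_j\int\Phi_j(y)\langle2^jy\rangle\big(\|\delta_y\rho\|_\infty+\|\delta_y\rho\|_{9/2}\big)\,dy\le C_0\sum_j\min(1,H^{1/3}2^{-j/9})\le C_0\mathcal L.\tag{5.3}
$$
For $0\le\vartheta\le1$ we also have
$$
m_j(x)\,r(x-\vartheta y)\le\langle2^jy\rangle.\tag{5.4}
$$
Minkowski's and Hölder's inequalities, with $\frac59=\frac13+\frac29$, now give for every $f\ge0$
$$
\sum_j\|M_j[rf]\|_X\le C_0\mathcal L\,\|f\|_X,\qquad\sum_j\|M_j[rf]\|_{9/5}\le C_0\mathcal L\,\|f\|_3.\tag{5.5}
$$

### Step 1. A bound for $\zeta$ in $L^{9/5}+L^{3,1}$

By Lemma 4 and (2.2), we can fix $\kappa\in(0,1]$ so that, whenever $\zeta=\zeta^\flat+\zeta^\sharp$ with $\|\zeta^\sharp\|_{3,1}\le\kappa$,
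$$
|\nabla v|\le C\big(r|\mathcal R\zeta|+I\zeta^\flat\big)+b,\qquad|v^r|/r\le C\,I\zeta^\flat+b.\tag{5.6}
$$

Let $\eta(t)=\eta_0E(t)^{-A}$, where $A>0$ and $\eta_0\in(0,1]$ are to be chosen. Suppose that $\|\zeta(\tau)\|_{X_{\eta(\tau)}}<\kappa$ for all $\tau<t$. Then $\zeta(\tau)=\zeta^\flat+\zeta^\sharp$ with
$$
\|\zeta^\flat\|_{9/5}\le\kappa/\eta(\tau),\qquad\|\zeta^\sharp\|_{3,1}\le\kappa.
$$
By (5.6), $|\nabla v(\tau)|\le F_\tau+b$, where
$$
F_\tau=Cr\big(|\mathcal R\zeta^\flat|+r^{-1}I\zeta^\flat\big)+Cr|\mathcal R\zeta^\sharp|.
$$
To the first term apply (2.2) and the first bound in (5.5), with $X=L^{9/5}$. To the second term apply the second bound in (5.5). This gives
$$
\sum_j\|M_j[F_\tau]\|_{9/5}\le C_0\,\kappa\,\mathcal L(\tau)/\eta(\tau).
$$
Now use Lemma 7 in the fixed space $X_{\eta(t)}$, whose norm is at most $\eta(t)\|\cdot\|_{9/5}$. We obtain
$$
\|\zeta(t)\|_{X_{\eta(t)}}\le CJ_{X_{\eta_0}}+C_1\kappa\int_0^t\mathcal L(\tau)\frac{\eta(t)}{\eta(\tau)}\,d\tau\le CJ_{X_{\eta_0}}+\frac{C_1\kappa}{A},
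$$
where $C_1$ does not depend on $A$ or $\eta_0$.

Take $A=4C_1$. By (5.1), choose $\eta_0$ so that $CJ_{X_{\eta_0}}\le\kappa/4$. The right side is then at most $\kappa/2$. The function $t\mapsto\|\zeta(t)\|_{X_{\eta(t)}}$ is continuous by Lemma 6, and it starts below $\kappa$. It therefore stays below $\kappa$ on $[0,T)$.

Thus, for every $t<T$,
$$
\zeta=\zeta^\flat+\zeta^\sharp,\qquad\|\zeta^\flat\|_{9/5}\le P,\qquad\|\zeta^\sharp\|_{3,1}\le\kappa,\tag{5.7}
$$
and (5.6) holds. Averaging over rotations, we may take both parts axisymmetric.

### Step 2. A weighted $L^4$ bound for $\rho$

Let $W(t)=\sup_{k\ge-1}2^{k/12}G_k^{L^4}(t)$. It is locally bounded by Lemma 6. Lemma 2 gives
$$
d_j^{L^4}\lesssim2^{-j/12}W.\tag{5.8}
$$
We insert (5.6) into (2.7) with $X=L^4$. Three terms appear.

*The term $r|\mathcal R\zeta|$.* It occurs only inside $N_j$. By (5.4), the bound on $\|\rho\|_\infty$ and Young's convolution inequality, for $q\in\{9/5,3\}$ we have
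$$
\|m_jN_j[rf]\|_4\le C_0\|f\|_q\int_0^1(2^j/\vartheta)^{3/q-3/4}\,d\vartheta.
$$
The exponent is $11/12$ or $1/4$, so the integral converges. Taking $f=|\mathcal R\zeta^\flat|$ and $f=|\mathcal R\zeta^\sharp|$ respectively, we get
$$
\|m_jN_j[r|\mathcal R\zeta|]\|_4\le P\,2^{11j/12}.
$$

*The term $I\zeta^\flat$.* By (2.5), interpolation and (2.2),
$$
\|M_j[I\zeta^\flat]\|_4\le C_0\|m_jI\zeta^\flat\|_4\le C_0\|r^{-1}I\zeta^\flat\|_{9/5}^{1/12}\big(2^j\|I\zeta^\flat\|_{9/2}\big)^{11/12}\le P\,2^{11j/12}.
$$

*The constant $b$.* By (5.8), it contributes at most $C2^{-j/12}W$.

Since $\lambda_j\ge2^j/4$, multiplying (2.7) by $2^{j/12}$ gives $W(t)\le P(t)+C\int_0^tW$. The index $k=-1$ is covered by (2.1). Gronwall's lemma yields $W\le P$, and hence
$$
\sum_jd_j^{L^4}\le P.\tag{5.9}
$$

### Step 3. A bound for $\zeta$ in $L^{3,1}$

Let $Z=1+\|\zeta\|_{3,1}$, so that $\|\zeta^\flat\|_{3,1}\le Z$. By real interpolation and (2.2),
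$$
\|I\zeta^\flat\|_{12,1}\lesssim\|I\zeta^\flat\|_{9/2}^{3/8}\,\|I\zeta^\flat\|_\infty^{5/8}\le PZ^{5/8}.
$$
The Hölder inequality $\|fg\|_{3,1}\lesssim\|f\|_{12,1}\|g\|_4$, (5.9) and Young's inequality give
$$
\sum_j\|M_j[I\zeta^\flat]\|_{3,1}\lesssim\|I\zeta^\flat\|_{12,1}\sum_jd_j^{L^4}\le PZ^{5/8}\le P+Z.
$$
By (5.5), $\sum_j\|M_j[r|\mathcal R\zeta|]\|_{3,1}\le C_0\mathcal LZ$. So (5.6) and Lemma 7 give
$$
Z(t)\le P(t)+C_0\int_0^t\mathcal LZ\,d\tau.
$$
By Gronwall's lemma, and then Lemma 7 once more,
$$
\|\zeta(t)\|_{3,1}+\int_0^t\sum_j\|\mathcal C_j\|_{3,1}\,d\tau\le P.\tag{5.10}
$$

### Step 4. The vorticity far from the axis

From (5.10) we get $\|v^r/r\|_\infty\le P$. Exponentiating this bound would lose too much, so we use the decay of $I\zeta^\flat$ in $r$ instead.

Let $(r',z')$ be the cylindrical coordinates of $y$, and let $\ell_\pm^2=(r\pm r')^2+(z-z')^2$. The average of $|x-y|^{-2}$ over rotations of $y$ equals $(\ell_+\ell_-)^{-1}$. This function of $y$ lies in $L^{5/3}(\mathbb R^3)$, because $3/2<5/3<2$. By scaling, its norm is $Cr^{-1/5}$.

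The function $\zeta^\flat$ is axisymmetric, and $\|\zeta^\flat\|_{5/2}\le P$ by (5.7) and (5.10). Hence $I\zeta^\flat\le Pr^{-1/5}$.

Fix $t<T$. By (5.6), on $[0,t]$ we have
$$
|v^r|\le br+P(t)\,r^{4/5}\le C(r+R),\qquad R:=1+P(t)^5.
$$
So along each trajectory, $r+R$ changes by a factor of at most $e^{CT}$ during $[0,t]$.

Let $Y=L^3+L^{\max(p,3)}$. Since $\omega\in C_t(L^p\cap L^\infty)$, the norm $\|\omega\|_Y$ is locally bounded. Also $\|\nabla v\|_Y\lesssim\|\omega\|_Y$ by the Calderón–Zygmund theorem. Lemma 5, the bound $rm_j\le1$ and (5.3) give
$$
\sum_j\big(\|r\,\mathcal C_j\|_Y+\|Q_j\|_Y\big)\le C_0\mathcal L\,\|\omega\|_Y.
$$
By Lemmas 5 and 6, $\|(r+R)\Gamma(0)\|_Y\le C_0R$. Integrate (4.2) along trajectories, multiply by $r+R$, and use (5.10) for the terms $R\,\mathcal C_j$. For $t'\le t$ this gives
$$
\|(r+R)\Gamma(t')\|_Y\le P(t)+C_0\int_0^{t'}\mathcal L\,\|\omega\|_Y\,d\tau.
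$$
By (2.6), the sum $\sum_j\|rg_j(t')\|_Y\lesssim\sum_ja_j^Y(t')$ obeys the same bound. Since $\omega^\theta=r\Gamma+\sum_jrg_j$, Gronwall's lemma yields
$$
\|\omega(t)\|_Y+\|\nabla v(t)\|_Y\le P.\tag{5.11}
$$

### Step 5. Closing the estimate

We claim that
$$
\int_{B(x,\ell)}|\omega|^3\le P\,\ell\qquad(x\in\mathbb R^3,\ 0<\ell\le1).\tag{5.12}
$$
Suppose first that $r(x)\le2$. The ball has $\gtrsim(r(x)+\ell)/\ell$ disjoint rotated copies, and $|\omega|\le(r(x)+\ell)|\zeta|$ on it. So the integral is $\lesssim\ell\,\|\zeta\|_3^3$.

If $r(x)>2$, then $\gtrsim1/\ell$ disjoint rotated copies fit inside $B(x,2)$. So the integral is $\lesssim\ell\,\|\omega\|_{L^3(B(x,2))}^3\lesssim\ell\,\|\omega\|_Y^3$. Thus (5.12) follows from (5.10) and (5.11).

By (5.12) and Hölder's inequality, for $j\ge0$,
$$
2^j\|\Delta_jv\|_\infty\lesssim\|\Delta_j\omega\|_\infty\lesssim2^{3j}\sup_x\int_{B(x,2^{-j})}|\omega|\le P\,2^{2j/3}.
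$$
Also $\|\nabla\Delta_{-1}v\|_\infty\lesssim\|\nabla v\|_Y\le P$. Hence $|\delta_yv|\le P(|y|^{1/3}+|y|)$, and so
$$
\|Q_j\|_\infty\le P\,2^{(2/3-\gamma)j}[\rho]_\gamma\qquad(0\le\gamma<1).
$$
Now (2.6) and $\lambda_j\ge2^j/4$ give
$$
\|\Delta_j\rho(t)\|_\infty\le C_02^{-3j/2}+P\,2^{-(\gamma+1/3)j}\sup_{\tau\le t}[\rho(\tau)]_\gamma.\tag{5.13}
$$

Take $\gamma=0$, for which $[\rho]_0\le2\|\rho(0)\|_\infty$. We obtain $H\le P$, that is,
$$
\mathcal L(t)\le C_0+C_0\int_0^t\mathcal L\,d\tau.
$$
By Gronwall's lemma, $\mathcal L$ is bounded on $[0,T)$. **Hence every $P$ above is bounded by a constant $C_0$.**

Apply (5.13) successively with $\gamma=\frac13,\frac12,\frac56$. This bounds $\rho$ in $C^{2/3}$, then in $C^{5/6}$, then in $B^{7/6}_{\infty,\infty}$. Together with Lemma 4, (2.2) and (5.10), we have shown that
$$
\sup_{t<T}\Big(\|\rho\|_{B^1_{\infty,1}}+\|v^r/r\|_\infty+\|\nabla\Delta_{-1}v\|_\infty\Big)\le C_0.\tag{5.14}
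$$

### Step 6. The Lipschitz bound

We use the frequency splitting that goes back to Vishik [14] and was adapted to axisymmetric flows in [1, 13]. A Lagrangian formulation makes the proof short.

Let $V(t)=\int_0^t\|\nabla v\|_\infty\,d\tau$, and let $\Psi$ be the flow map from time $\tau$ to time $t\ge\tau$. It is a volume-preserving $C^1$ diffeomorphism with $|\nabla\Psi^{\pm1}|\le e^{V(t)}$. Put $\mu=(r\circ\Psi)/r$. Then
$$
\mu\le\min(C_0,e^V),\qquad|\nabla\mu|\le2e^V/r,\qquad(e_\theta\cdot\nabla)\Psi=\mu e_\theta.
$$
The bound by $C_0$ comes from (5.14), and the identity comes from the symmetry of $\Psi$.

For fields $\Omega$ parallel to $e_\theta$, set $\mathcal U_{t,\tau}\Omega=(\mu\Omega)\circ\Psi^{-1}$. By (1.2),
$$
\omega(t)=\sum_{j\ge-1}\Big(\mathcal U_{t,0}\operatorname{curl}\Delta_jv(0)+\int_0^t\mathcal U_{t,\tau}\operatorname{curl}\big(\Delta_j\rho(\tau)\,e_z\big)\,d\tau\Big).\tag{5.15}
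$$

Let $u$ be $\Delta_jv(0)$ or $\Delta_j\rho(\tau)e_z$. It is axisymmetric without swirl. So $\Omega=\operatorname{curl}u$ is parallel to $e_\theta$ and vanishes on the axis, whence $|\Omega|\le r\|\nabla\Omega\|_\infty$. By Bernstein's inequality and the bounds on $\mu$,
$$
\|\mathcal U_{t,\tau}\Omega\|_\infty\le C_0\,2^j\|u\|_\infty,\qquad\|\nabla\mathcal U_{t,\tau}\Omega\|_\infty\lesssim e^{2V}2^{2j}\|u\|_\infty.
$$
Moreover, $\mathcal U_{t,\tau}\Omega=(\Omega\cdot\nabla\Psi)\circ\Psi^{-1}$ is the push-forward of $\Omega$. Since $\Psi$ preserves volume and the exterior derivative commutes with pull-backs,
$$
\mathcal U_{t,\tau}\Omega=\operatorname{curl}\tilde u,\qquad\tilde u=\sum_i(u^i\circ\Psi^{-1})\,\nabla(\Psi^{-1})^i,\qquad\|\tilde u\|_\infty\le e^V\|u\|_\infty,
$$
in the sense of distributions. These three bounds give, for $k\ge0$,
$$
\|\Delta_k\,\mathcal U_{t,\tau}\Omega\|_\infty\le C_0\,2^j\|u\|_\infty\min\big(1,e^{2V}2^{-|k-j|}\big).
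$$
The sum over $k$ is at most $C_0(1+V)\,2^j\|u\|_\infty$. By (5.14) and (5.15),
$$
\begin{aligned}
\|\nabla v(t)\|_\infty&\lesssim\|\nabla\Delta_{-1}v(t)\|_\infty+\sum_{k\ge0}\|\Delta_k\omega(t)\|_\infty\\
&\le C_0+C_0(1+V(t))\Big(\|v(0)\|_{B^1_{\infty,1}}+\int_0^t\|\rho\|_{B^1_{\infty,1}}\,d\tau\Big)\le C_0\,(1+V(t)).
\end{aligned}
$$
By Gronwall's lemma, $\|\nabla v\|_\infty$ is bounded on $[0,T)$. By (5.14), so is $\|\nabla\rho\|_\infty$. This contradicts Proposition 3. Hence $T^*=\infty$, and the Theorem is proved. ∎
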